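# Zappa–Szép homology without unique factorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mundey and Sims proved that if every arrow of a small category $E$ factors uniquely through two wide subcategories, then the double complex of commutative grids computes the homology of $E$. We show that it suffices for the category of factorisations of each single arrow to be acyclic. The theorem holds with coefficients in any natural system, and it has a version with a sharp range of degrees. For the associated staircase complex with arbitrary coefficients, our hypothesis is necessary and sufficient. A homotopical version strengthens the descent theorem of Liu and Zheng for a pair of subcategories of an ordinary category. No limits, cancellation laws or lifting properties are assumed.

## 1. Introduction

### Definitions

A *triple* $(E,C,D)$ is a small category $E$ with two wide subcategories. Arrows are composed from right to left.

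For $e\colon v\to w$, let $I(e)$ be the category whose objects are the diagrams $v\xrightarrow{c}z\xrightarrow{d}w$ with $dc=e$. An arrow $(c,d)\to(c',d')$ is an arrow $u$ of $E$ with $uc=c'$ and $d'u=d$. The **factorisation category** $F(e)$ is the full subcategory on the objects with $c\in C$ and $d\in D$. Both $I(e)$ and $F(e)$ are triples, with subcategories given by $u\in C$ and $u\in D$. For $F(e)$ we denote these subcategories by $F^C(e)$ and $F^D(e)$.

A *grid* is a functor $y\colon[p]\times[q]\to E$ whose rows $y(\bullet,j)$ lie in $C$ and whose columns $y(i,\bullet)$ lie in $D$. Grids form a bisimplicial set $X=X(E)$, with diagonal $\delta X$.

A *staircase* is a functor on $T_l=\{(i,j):0\le j\le i\le l\}\subset[l]\times[l]$ with rows in $C$ and columns in $D$. Staircases form a simplicial set $W$. Restricting to $T_l$, and then to its diagonal, gives maps
$$\delta X\xrightarrow{\ \kappa\ }W\xrightarrow{\ \pi\ }NE,\qquad \Pi=\pi\kappa .$$

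Fix a nonzero commutative ring $k$. We use two kinds of coefficients.

* A *coefficient system* on a simplicial set $S$ is a contravariant functor $M$ from its category of simplices $\Delta/S$ to $k$-modules. Then $C_l(S;M)=\bigoplus_{\sigma\in S_l}M(\sigma)$. For nerves, see [GNT].
* Let $\operatorname{Tw}E$ be the category whose objects are the arrows of $E$, a morphism $f\to e$ being a pair $(a,b)$ with $e=bfa$. A *natural system* [BW] is a functor $M$ from $\operatorname{Tw}E$ to $k$-modules, contravariant for homology and covariant for cohomology. Constant coefficients, local systems, modules and bimodules are examples.

For a grid or simplex $\sigma$, write $|\sigma|$ for the arrow from its first vertex to its last. A natural system gives the double complex $C_{p,q}(X;M)=\bigoplus_{\sigma\in X_{p,q}}M(|\sigma|)$, and likewise complexes for $\delta X$ and $NE$. There are chain maps
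$$\operatorname{Tot}C(X;M)\xrightarrow{\ \nabla\ }C(\delta X;M)\xrightarrow{\ \Pi\ }C(NE;M),\tag{1}$$
where $\nabla$ is the Eilenberg–Zilber shuffle map. Cochain complexes are defined using products.

### Previous results

Suppose every arrow has exactly one factorisation $dc$. Then $E$ is the Zappa–Szép product $C\bowtie D$, and each $F(e)$ has one object and one arrow. Up to indexing and sign conventions, $C(X;\mathbb Z)$ is the *matched complex* of Mundey and Sims. Their main theorem [MS] says that in this case the maps (1) are chain equivalences for constant coefficients, and it gives explicit inverses.

For exact factorisations of groups and groupoids, this comparison underlies the Kac exact sequence [AN, BSV]. Shepler and Witherspoon [SW] treat its algebra analogue, twisted tensor products. Štěpán [St] and Juran [Ju] recover a category with a strict or orthogonal factorisation system from its double category of squares. In all these results, factorisations are essentially unique.

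For non-unique factorisations, the strongest result I know is the descent theorem of Liu and Zheng [LZ, §4], which extends Deligne's gluing theory [De]. In our setting it says that $\Pi$ is a categorical equivalence, in Joyal's sense, provided that a category of staircases with diagonal $\tau$ is weakly contractible for **every simplex** $\tau$ of $NE$. For an edge $e$, that category is $F^D(e)$, or $F^C(e)$ in the other version. They verify the condition using pullbacks and a cancellation property. The related theorem of Gaitsgory and Rozenblyum [GR, Ch. 7] imposes contractibility on single arrows, but again under base-change and cancellation hypotheses.

### New results

A category is *$n$-acyclic* if it is nonempty and the reduced $k$-homology of its nerve vanishes in degrees $\le n$. A chain map is an *$m$-equivalence* if it is bijective on $H_i$ for $i<m$ and surjective on $H_m$.

**Theorem A.** *Let $(E,C,D)$ be any triple and let $-1\le n\le\infty$. The following are equivalent.*

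* **(a)** *$F(e)$ is $n$-acyclic for every arrow $e$.*
* **(b)** *$C(W;\pi^*M)\to C(NE;M)$ is an $(n+2)$-equivalence for every coefficient system $M$ on $NE$.*

*They imply the following.*

* **(c)** *For every natural system $M$, the map $\nabla$ in (1) is a chain equivalence and $\Pi$ is an $(n+2)$-equivalence. Dually, $H^i(E;M)\to H^i(\operatorname{Tot}C^{\bullet,\bullet}(X;M))$ is bijective for $i\le n+1$ and injective for $i=n+2$. If $n=\infty$, then $\Pi$ is a chain equivalence.*
* **(d)** *If $k=\mathbb Z$, the map of spaces $\Pi\colon|\delta X|\to|NE|$ is $(n+2)$-connected.*

**Theorem B.** *Every $F(e)$ is weakly contractible if and only if every base change of $\pi\colon W\to NE$ is a categorical equivalence. In that case $\Pi\colon\delta X\to NE$ is a categorical equivalence.*

**Theorem C.** *Every $F(e)$ is weakly contractible in each of the following cases.*

1. *$E$ has a functorial factorisation into an arrow of $C$ followed by an arrow of $D$.*
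2. *$E$ is a groupoid and $E=DC$. Here $C$ and $D$ need not be subgroupoids.*
3. *All $F^D(e)$ are weakly contractible, or all $F^C(e)$ are.*
4. *$E=DC$, any two arrows of $D$ with a common target have a pullback in $E$, and the projections of every such pullback lie in $D$.*

The equivalences of Mundey and Sims are the case of Theorem A(c) in which every $F(e)$ is a point and $M$ is constant.

By Theorem C(3), the hypothesis of Liu and Zheng is needed only for edges. Example 7.1 satisfies our hypothesis and fails both versions of theirs. So for a pair of subcategories of an ordinary category, Theorem B is strictly stronger than their descent theorem. They also treat $\infty$-categories, which we do not.

Proposition 7.2 shows that the range in Theorem A is sharp. Section 8 extends (c) to any number of factors.

The equivalence in Theorem A concerns the staircase complex. Statement (c) alone cannot imply (a), because (c) is symmetric in $C$ and $D$ and (a) is not.

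## 2. Simplicial tools

Homotopical properties of a multisimplicial set refer to its diagonal. In Sections 2–4, "$m$-connected map" may be read consistently in either of two senses:

* *homotopical:* all homotopy fibres are $(m-1)$-connected;
* *homological:* the map is an $m$-equivalence on $k$-chains.

A space is $m$-connected if its map to a point is $(m+1)$-connected. Thus every space is $(-2)$-connected, and $(-1)$-connected means nonempty. The following standard facts hold in both senses.

**(C1)** Composites and homotopy colimits of $m$-connected maps are $m$-connected. In particular, so are homotopy cobase changes of $m$-connected maps, and diagonals of levelwise $m$-connected maps.

**(C2)** If $A\to B$ and $A$ are $m$-connected, so is $B$. If $A\to B$ is $(m+1)$-connected and $B$ is $m$-connected, then $A$ is $m$-connected.

For a map $Y\to S$ and a simplex $\sigma\colon\Delta^p\to S$, put $Y_\sigma=\Delta^p\times_SY$.

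**Lemma 2.1.** *If every $Y_\sigma$ is $(m-1)$-connected, then $f\colon Y\to S$ is $m$-connected.*

*Proof.* As a functor of $\sigma\in\Delta/S$,
$$(Y_\sigma)_l=\coprod_{y\in Y_l}\operatorname{Hom}_{\Delta/S}(f(y),\sigma).\tag{2}$$
A representable functor has contractible homotopy colimit, so $\operatorname{hocolim}_\sigma Y_\sigma\simeq Y$. Hence $f$ is the homotopy colimit of the $m$-connected maps $Y_\sigma\to\Delta^p$. Apply (C1). ∎

We also use the following standard principle, which follows from skeletal induction and the gluing lemma.

**(S)** Consider two functors on $\mathrm{sSet}/S$ that preserve colimits and monomorphisms, with values in the Joyal model category or a covariant model category. A natural transformation between them that is a weak equivalence on all simplices $\Delta^p\to S$ is a weak equivalence on all objects.

For $K\to\Delta^1$, let $K^0$ and $K^1$ be the fibres. The *middle* of $K$ is the bisimplicial set $K^{01}$ whose $(a,b)$-simplices are the simplices of $K$ with $a+1$ vertices over $0$ and $b+1$ vertices over $1$.

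**Lemma 2.2.** *There is a natural categorical equivalence from the double mapping cylinder of $K^0\leftarrow\delta K^{01}\to K^1$ to $K$.*

*Proof.* Given $\mu\in K^{01}_{l,l}$ and $\varepsilon\colon[l]\to[1]$, send $(\mu,\varepsilon)$ to the restriction of $\mu$ along $i\mapsto i+\varepsilon(i)(l+1)$. Together with the inclusions of the fibres, this defines the map. Both sides preserve colimits and monomorphisms in $K$.

For a simplex lying in one fibre, the map is an isomorphism. For $K=\Delta^a\star\Delta^b$ it is $\Delta^a\diamond\Delta^b\to\Delta^a\star\Delta^b$. The comparison $A\diamond B\to A\star B$ from the alternative join to the join is always a categorical equivalence [Lu, 4.2.1.2]. Apply (S). ∎

**Lemma 2.3.** *For every triple, $\kappa\colon\delta X\to W$ is a categorical equivalence, and hence a weak homotopy equivalence.*

*Proof.* A functor on $T_l$ is specified by its values on unit edges, subject to commutativity of unit squares. Each unit edge and unit square lies in a rectangle $\{t,\dots,l\}\times\{0,\dots,t\}$. So a staircase is a compatible family of grids on these rectangles. This identifies $W$ with the Artin–Mazur codiagonal of $X$, up to transposing the two directions.

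For every bisimplicial set, the map from the diagonal to the codiagonal is a weak homotopy equivalence [CR], and indeed a categorical equivalence [LZ, Theorem 4.27]. ∎

The categorical assertion in Lemma 2.3 is used only for the last sentence of Theorem B.

**Lemma 2.4.** *Let $f$ be a map of nonnegatively graded complexes of functors $\mathcal A\to k\text{-Mod}$, whose terms are direct sums of functors $k\operatorname{Hom}(\alpha,-)$. Suppose that $f(\alpha)$ is an $m$-equivalence for all $\alpha$. Then:*

* *$M\otimes_{\mathcal A}f$ is an $m$-equivalence for every contravariant $M$;*
* *$\operatorname{Hom}_{\mathcal A}(f,M)$ is bijective on $H^i$ for $i<m$ and injective on $H^m$, for every covariant $M$.*

*For $m=\infty$ these maps are chain equivalences.*

*Proof.* The cone of $f$ is a bounded-below complex of projectives, exact in degrees $\le m$. It therefore has a contracting homotopy in those degrees. Additive functors preserve this homotopy. ∎

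## 3. From single arrows to rows and columns

Put $\Phi(e)=X(F(e))$. We first work with $\Phi(e)$, and return to $F(e)$ in Proposition 4.3.

Let $u\colon z\to z'$ be an arrow of $F(e)$, and factor it in $E$ as $z\to y\to z'$, with the first arrow in $C$ and the second in $D$. Then $y$ is again an object of $F(e)$, because $C$ and $D$ are closed under composition. The same holds in $I(e)$. So the forgetful functors induce isomorphisms of triples
$$F_{F(e)}(u)\cong F_E(u),\qquad F_{I(e)}(u)\cong F_E(u),\tag{3}$$
for $u$ an arrow of $F(e)$ or $I(e)$ respectively.

We embed the spaces $\Phi(e)$ in two larger families.

**Rows.** Let $x\colon[p]\to C$ and $e\colon v\to x(0)$. An $(a,b)$-simplex of $R(e,x)$ consists of a monotone map $\theta\colon[a]\to[p]$, a grid $y\in X_{a,b}$, and arrows
$$v\xrightarrow{\ s_{ij}\in C\ }y(i,j)\xrightarrow{\ t_{ij}\in D\ }x(\theta i),$$
natural in $(i,j)$, such that $t_{ij}s_{ij}=x(0\to\theta i)\,e$.

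**Columns.** Let $z\colon[q]\to D$ and $e\colon z(q)\to w$. An $(a,b)$-simplex of $L(z,e)$ consists of a monotone map $\varphi\colon[b]\to[q]$, a grid $y\in X_{a,b}$, and arrows
$$z(\varphi j)\xrightarrow{\ s_{ij}\in C\ }y(i,j)\xrightarrow{\ t_{ij}\in D\ }w,$$
natural in $(i,j)$, such that $t_{ij}s_{ij}=e\,z(\varphi j\to q)$.

Simplicial operators act by restriction. When $p=0$, respectively $q=0$, we recover $\Phi(e)$. Passing to the triple $(E^{\rm op},D^{\rm op},C^{\rm op})$ interchanges the two families, up to reversing and transposing the simplicial directions.

The next proposition is the main step. Each family controls the other, with a gain of one degree of connectivity. This takes the place of arguments using pullbacks.

**Proposition 3.1.** *If every $\Phi(e)$ is $n$-connected, then so are all $R(e,x)$ and all $L(z,e)$.*

*Proof.* We prove by induction on finite $m\le n$ that all members of both families are $m$-connected. For $m=-2$ there is nothing to prove. Suppose they are all $(m-1)$-connected. By duality it suffices to treat $R=R(e,x)$, and we may assume $p\ge1$.

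Map $[p]\to[1]$ by sending $p$ to $1$ and everything else to $0$. For each $b$ this gives a map $R_{\bullet,b}\to\Delta^1$. As $b$ varies, the fibres form
$$R'=R(e,x|_{[p-1]})\qquad\text{and}\qquad\Phi(e'),\quad e'=x(0\to p)\,e.$$
The middles form a trisimplicial set $Y$. An element of $Y_{a,a',b}$ has $a+1$ columns with $\theta<p$, followed by $a'+1$ columns with $\theta=p$. By Lemma 2.2,
$$R\simeq\operatorname{hocolim}\big(R'\leftarrow Y\to\Phi(e')\big).\tag{4}$$

Fix $a$, and consider the map $Y_{a,\bullet,\bullet}\to R'_{a,\bullet}$. Take a simplex $\sigma=(\theta,y,s,t)\in R'_{a,q}$. Let $z=y(a,\bullet)$ be its last column, and put
$$e_\sigma=x(\theta a\to p)\,t_{aq}\colon z(q)\to x(p).$$
We claim that the pullback over $\sigma$ is $L(z,e_\sigma)$.

An $(a',b)$-simplex of that pullback is a map $\varphi\colon[b]\to[q]$ together with an extension of $\varphi^*\sigma$ by $a'+1$ columns over $p$. Such an extension supplies a grid $y'\in X_{a',b}$, natural arrows $s'_{ij}\colon z(\varphi j)\to y'(i,j)$ in $C$, and natural arrows $t'_{ij}\colon y'(i,j)\to x(p)$ in $D$. Naturality of $t$ between the old and the new columns says exactly that
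$$t'_{ij}s'_{ij}=x(\theta a\to p)\,t_{a,\varphi j}=e_\sigma\,z(\varphi j\to q).$$
The arrows $v\to y'(i,j)$ are forced to be $s'_{ij}s_{a,\varphi j}$. They lie in $C$ and satisfy the required equation automatically. This proves the claim.

By the induction hypothesis, $L(z,e_\sigma)$ is $(m-1)$-connected. By Lemma 2.1, $\delta Y_{a,\bullet,\bullet}\to R'_{a,\bullet}$ is $m$-connected for every $a$. Hence $Y\to R'$ is $m$-connected.

By (4) and (C1), $\Phi(e')\to R$ is $m$-connected. Since $\Phi(e')$ is $m$-connected, so is $R$, by (C2). ∎

## 4. The fibres of the staircase map

Let $\tau\colon[r]\to E$. An $l$-simplex of $W_\tau=\Delta^r\times_{NE}W$ is a pair $(\theta,y)$, where $\theta\colon[l]\to[r]$ and $y$ is a staircase with diagonal $\tau\theta$.

Let $V_\tau\subset W_\tau$ consist of the pairs for which $y$ is a constant functor on the triangle $\{(i,j):\theta i=0\}$. When $\tau$ is a single arrow $e$, let $V'_e\subset V_e$ consist of the pairs for which $y$ is also constant on $\{(i,j):\theta j=1\}$.

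**Lemma 4.1.** *The inclusions $V_\tau\subset W_\tau$ and $V'_e\subset V_e$ are categorical equivalences. Moreover, $W_e$ is categorically equivalent to the unreduced suspension of $\delta\Phi(e)$, that is, to the double mapping cylinder of $\Delta^0\leftarrow\delta\Phi(e)\to\Delta^0$.*

*Proof.* Given $(\theta,y)$ and $\varepsilon\colon[l]\to[1]$, define $\rho\colon T_l\to T_l$ by
$$\rho(i,j)=\begin{cases}(j,j)&\text{if }\theta i=0\text{ and }\varepsilon i=0,\\(i,j)&\text{otherwise.}\end{cases}$$
The indices $i$ in the first case form an initial segment, so $\rho$ is monotone. It fixes the diagonal and preserves each row. It sends a vertical arrow either to itself or to a diagonal arrow on which $\theta=0$, and $y$ sends the latter to an identity. Hence $y\rho$ is a staircase with diagonal $\tau\theta$.

The construction commutes with simplicial operators, so it defines a homotopy $W_\tau\times\Delta^1\to W_\tau$. This homotopy is the identity at $\varepsilon=1$, lands in $V_\tau$ at $\varepsilon=0$, and is stationary on $V_\tau$.

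In particular it is stationary on vertices. After mapping into any $\infty$-category it therefore becomes a natural equivalence. So the inclusion is a categorical equivalence.

The dual homotopy sends $(i,j)$ to $(i,i)$ when $\theta j=\varepsilon j=1$. It preserves $V_e$ and retracts it onto $V'_e$ in the same way.

Finally, both fibres of $V'_e\to\Delta^1$ are points. A simplex of the middle consists of two constant triangles and a rectangle, and the rectangle is precisely a grid in $F(e)$. So the middle is the transpose of $\Phi(e)$. Apply Lemma 2.2. ∎

**Proposition 4.2.** *Let $n\ge-2$, and suppose every $\Phi(e)$ is $n$-connected.*

1. *Let $\tau\colon[r]\to E$ with $r\ge1$, and let $\tau'=\tau|_{\{1,\dots,r\}}$. Map $V_\tau\to\Delta^1$ by separating $0$ from $\{1,\dots,r\}$, so that the fibres are $\Delta^0$ and $W_{\tau'}$. Then the pullback of $\delta V_\tau^{01}\to W_{\tau'}$ over any simplex is $n$-connected.*
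2. *Every $W_\tau$ is $(n+1)$-connected.*
3. *The maps $\pi$ and $\Pi$ are $(n+2)$-connected.*

*Proof.* (1) Put $v=\tau(0)$. A $p$-simplex of $W_{\tau'}$ gives a staircase $u\in W_p$ and an arrow $e\colon v\to u(0,0)$, the latter being the appropriate arrow of $\tau$. We describe the pullback over this simplex.

Consider a simplex of $V_\tau$ with $b+1$ vertices over $0$ and $a+1$ over $1$. It consists of three pieces:

* the constant triangle $i\le b$;
* the triangle $j>b$, which is an $a$-simplex of $W_{\tau'}$;
* the rectangle $j\le b<i$, which is a grid $y\in X_{a,b}$.

The edges and squares joining these pieces amount to a cone from $v$ to $y$ with components in $C$, and a natural map from $y$ to the first row of the second triangle with components in $D$. The only remaining condition prescribes the diagonal arrow $(b,b)\to(b+1,b+1)$.

The pullback is therefore the diagonal of the following bisimplicial set $P(e,u)$. An $(a,b)$-simplex consists of $\varphi\colon[a]\to[p]$, a grid $y\in X_{a,b}$, and natural arrows
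$$v\xrightarrow{\ s_{ij}\in C\ }y(i,j)\xrightarrow{\ t_{ij}\in D\ }u(\varphi i,\varphi0)$$
whose composite is $v\xrightarrow{e}u(0,0)\to u(\varphi i,\varphi0)$. An operator that increases $\varphi0$ composes $t$ with the corresponding vertical arrows of $u$.

We show by induction on $p$ that $P(e,u)$ is $n$-connected. Let $x=u(\bullet,0)$. Composing $t_{ij}$ with $u(\varphi i,0)\to u(\varphi i,\varphi0)$ defines a map
$$R(e,x)\to P(e,u).$$
This map is bijective on the simplices with $\varphi0=0$. For $p=0$ it is an isomorphism, and both sides are $\Phi(e)$.

For $p\ge1$, the simplices with $\varphi0\ge1$ form subobjects $R(e_1,d_0x)$ and $P(e_2,d_0u)$. Here $e_1$ and $e_2$ are the composites from $v$ to $u(1,0)$ and $u(1,1)$. Consequently
$$P(e,u)=R(e,x)\ \cup_{R(e_1,d_0x)}\ P(e_2,d_0u).$$
This is a pushout along a monomorphism, hence a homotopy pushout. All three terms are $n$-connected, by Proposition 3.1 and induction. So the pushout is $n$-connected by (C1).

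(2) If $r=0$, then $V_\tau$ is a point. If $r\ge1$, then $\delta V_\tau^{01}\to W_{\tau'}$ is $(n+1)$-connected by (1) and Lemma 2.1. By Lemma 2.2, $\Delta^0\to V_\tau$ is a homotopy cobase change of this map. Thus $V_\tau$ is $(n+1)$-connected. Apply Lemma 4.1.

(3) This follows from (2) and Lemmas 2.1 and 2.3. ∎

Proposition 4.2 holds for every triple. We now apply it to the triples $F(e)$ themselves.

**Proposition 4.3.** *All $\Phi(e)$ are $n$-connected if and only if all $NF(e)$ are $n$-connected.*

*Proof.* It suffices to treat finite $n$. We use induction, starting from the vacuous case $n=-2$.

Assume that either condition holds for some $n\ge-1$. By induction, all $\Phi(u)$ are $(n-1)$-connected. By (3), Proposition 4.2 applies with $n-1$ to the triple $F(e)$. Hence
$$\Pi\colon\delta\Phi(e)\to NF(e)$$
is $(n+1)$-connected. By (C2), its source is $n$-connected if and only if its target is. ∎

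## 5. Proof of Theorem A

We use the homological sense of connectivity, except in the proof of (d).

**(a) ⇒ (b).** By Propositions 4.3 and 4.2, the map $W_\tau\to\Delta^r$ is an $(n+2)$-equivalence on $k$-chains for every $\tau$. By (2), as $\tau$ varies in $\Delta/NE$, these chain complexes consist of sums of representable functors. Tensoring with $M$ gives the map in (b). Apply Lemma 2.4.

**(b) ⇒ (a).** Regard $e$ as a $1$-simplex and take $M=k\operatorname{Hom}_{\Delta/NE}(-,e)$. By (2), the map in (b) is then the map on $k$-chains induced by $W_e\to\Delta^1$. So $W_e$ is $(n+1)$-acyclic. By Lemma 4.1 it is the unreduced suspension of $\Phi(e)$, so $\Phi(e)$ is $n$-acyclic. This holds for every $e$, so Proposition 4.3 gives (a).

**(a) ⇒ (c).** The triple $I(e)$ is a covariant functor of $e\in\operatorname{Tw}E$. A lift to $I(e)$ of a grid $\sigma$ in $E$ is the same as a pair $(a,b)$ with $e=b|\sigma|a$. Thus
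$$X(I(e))_{p,q}=\coprod_{\sigma\in X_{p,q}}\operatorname{Hom}_{\operatorname{Tw}E}(|\sigma|,e),$$
and similarly for $NI(e)$. So
$$\operatorname{Tot}kX(I(-))\xrightarrow{\ \nabla\ }k\,\delta X(I(-))\xrightarrow{\ \Pi\ }kNI(-)$$
are maps between complexes of sums of representable functors. Tensoring them with $M$ gives (1), and applying $\operatorname{Hom}(-,M)$ gives the cochain maps.

At each $e$, the first map is a quasi-isomorphism by the Eilenberg–Zilber theorem [We, §8.5]. By (3), the triple $I(e)$ satisfies (a). So the second map is an $(n+2)$-equivalence by Propositions 4.3 and 4.2. Lemma 2.4 now gives (c).

**(a) ⇒ (d).** Being nonempty, or being connected, means the same in both senses of connectivity. For $n=-1$ and $n=0$, statement (d) therefore follows from the homotopical versions of Propositions 4.3 and 4.2.

For $n\ge1$, the case $n=0$ shows that $\pi$ is bijective on components and on fundamental groups. By (b) with local coefficients, the induced maps of universal covers have no relative integral homology in degrees $\le n+2$. The relative Hurewicz theorem shows that $\pi$ is $(n+2)$-connected. Apply Lemma 2.3. ∎

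In particular, when $n=\infty$, both spectral sequences of the double complex converge to $H_*(E;M)$. For the group $H^2(E;\mathbb T)$, which supplies the twists in [MS], it already suffices that every $F(e)$ be connected with $H_1(F(e);\mathbb Z)=0$.

## 6. Proof of Theorem B

We now use the homotopical sense of connectivity. Write $Y^\triangleleft=\Delta^0\star Y$. By definition [Lu, 2.1.4.5], a map $Y\to S$ is a covariant equivalence over $S$ when
$$Y^\triangleleft\cup_YS\to S^\triangleleft\tag{5}$$
is a categorical equivalence.

**Lemma 6.1.** *If every $Y_\sigma$ is weakly contractible, then (5) is a categorical equivalence.*

*Proof.* The pullback of $Y_\sigma\to\Delta^p$ over each initial face $\Delta^{\{0,\dots,i\}}$ is weakly contractible. By Joyal's form of Quillen's Theorem A, this map is initial, that is, a covariant equivalence over $\Delta^p$. Here we use the duals of [Lu, 4.1.3.1 and 4.1.2.5]. It is then a covariant equivalence over $S$ [Lu, 2.1.4.10].

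Apply (S) to the natural map $Y\times_ST\to T$, and take $T=S$. ∎

Suppose all $F(e)$ are weakly contractible. By Proposition 4.3, so are all $\Phi(e)$. We show by induction on $r$ that $W_\tau\to\Delta^r$ is a categorical equivalence. The case $r=0$ is Lemma 4.1.

For $r\ge1$, put $Y=\delta V_\tau^{01}$ and $S=W_{\tau'}$. We have maps over $\Delta^r$:
$$W_\tau\leftarrow V_\tau\leftarrow(\Delta^0\diamond Y)\cup_YS\to Y^\triangleleft\cup_YS\to S^\triangleleft\to(\Delta^{r-1})^\triangleleft=\Delta^r.$$
From left to right, these are categorical equivalences by:

1. Lemma 4.1;
2. Lemma 2.2;
3. the comparison of the two joins and the gluing lemma;
4. Proposition 4.2(1) and Lemma 6.1;
5. induction, since joins preserve categorical equivalences [Lu, 4.2.1.3].

This completes the induction. By (S), every base change of $\pi$ is a categorical equivalence. By Lemma 2.3, so is $\Pi$.

Conversely, suppose that $W_e\to\Delta^1$ is a categorical equivalence for each $e$. By Lemma 4.1 and the comparison of joins, (5) is a categorical equivalence for $Y=\delta\Phi(e)$ and $S=\Delta^0$. Covariant equivalences over a point are the weak homotopy equivalences, so $\Phi(e)$ is weakly contractible. Apply Proposition 4.3. ∎

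## 7. Criteria, examples and sharpness

We use the connectivity form of Quillen's Theorem A [Qu]: if all comma categories $G\downarrow b$ of a functor $G$ are $(m-1)$-connected, or all $b\downarrow G$ are, then $G$ is $m$-connected. This follows from Quillen's proof and (C1).

### Proof of Theorem C

**(1)** Write $Q(f)$ for the middle object of the functorial factorisation of $f$. For an object $v\xrightarrow{c}z\xrightarrow{d}w$ of $F(e)$, the diagram $v\to Q(c)\to z\to w$ makes $Q(c)$ an object of $F(e)$. The arrows
$$z\longleftarrow Q(c)\xrightarrow{\ Q(1,d)\ }Q(e)$$
lie in $F(e)$ and are natural in $(c,d)$. They connect the identity functor of $F(e)$ to a constant functor.

**(2)** The category $F(e)$ is nonempty, and $c'c^{-1}$ is the unique arrow from $(c,d)$ to $(c',d')$.

**(3)** By duality, assume that all $F^D(e)$ are weakly contractible. Fix $e\colon v\to w$. Then $\Phi(e)_{a,\bullet}$ is the nerve of the category $A_a$ of chains $y_0\to\dots\to y_a$ in $F^C(e)$, with natural transformations whose components lie in $F^D(e)$. In particular $A_0=F^D(e)$.

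Consider the restriction functor $G\colon A_a\to A_{a-1}$ and an object $y\in A_{a-1}$. The strict fibre over $y$ is $F^D(y_{a-1}\to w)$. Let $\iota$ be its inclusion into $y\downarrow G$.

Take an object $(y',\,y\to Gy')$ of $y\downarrow G$. An object of the comma category of $\iota$ over it is exactly a factorisation of the composite
$$f\colon y_{a-1}\to y'_{a-1}\to y'_a$$
into an arrow of $C$ followed by an arrow of $D$. Arrows between such objects lie in $D$. So this comma category is $F^D(f)$, which is weakly contractible.

Hence $\iota$ is a weak equivalence, and $y\downarrow G$ is weakly contractible. It follows that $G$ is a weak equivalence. By induction all $A_a$ are weakly contractible, and so is $\Phi(e)$. Apply Proposition 4.3.

**(4)** We show by induction on $m\ge-1$ that all $F^D(e)$ are $m$-connected, and then apply (3). The case $m=-1$ is the hypothesis $E=DC$.

Let $m\ge0$ and $A=F^D(e)$, where $e\colon v\to w$. Arrows $z\to z_1$ and $z'\to z'_1$ of $A$ induce an arrow $z\times_wz'\to z_1\times_wz'_1$. This arrow lies in $D$, because it is a composite of two base changes of $D$-arrows along $D$-arrows. So
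$$(z,z')\mapsto F^D(v\to z\times_wz')$$
is a functor on $A\times A$. Let $G\colon B\to A\times A$ be its Grothendieck construction. The fibres are $(m-1)$-connected by induction, so $G$ is $m$-connected.

An object $(z,z',y)$ of $B$ determines an object $y$ of $A$, with natural arrows $y\to z$ and $y\to z'$ in $A$. Therefore $G$ is homotopic to a functor that factors through the diagonal $A\to A\times A$. The diagonal $\pi_mA\to\pi_mA\times\pi_mA$ is thus surjective, so $\pi_mA$ has one element. ∎

### An example outside the earlier criteria

Theorem C(2) applies to every factorisation $G=DC$ of a group into two submonoids, with no condition on $C\cap D$.

**Example 7.1.** Let $\Gamma$ be the free group on $a,b$, and let $\lambda\colon\Gamma\to\mathbb Z$ send both generators to $1$. Let $\Gamma^+$ be the monoid of positive words, and let $U=\{g:\lambda(g)\le0\}$. Splitting off a large power of $a$ shows that $\Gamma=U\Gamma^+=\Gamma^+U$. Put
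$$E=\Gamma\times\Gamma,\qquad C=\Gamma^+\times U,\qquad D=U\times\Gamma^+.$$
Then $E=DC$, so all $F(e)$ are weakly contractible.

Now take $e=(a,a)$. In a factorisation $e=(d_1,d_2)(c_1,c_2)$, the elements $c_1$ and $d_2$ are arbitrary nonempty positive words. Arrows of $F^C(e)$ preserve the last letter of $c_1$, and arrows of $F^D(e)$ preserve the first letter of $d_2$.

So both $F^C(e)$ and $F^D(e)$ are disconnected. The factorisation system is neither strict nor orthogonal, and both versions of the Liu–Zheng hypothesis fail.

### Sharpness

**Proposition 7.2.** *For every poset $\Omega$ there is a triple such that:*

* *one factorisation category is $\Omega$, and all the others are weakly contractible;*
* *$NE$ is weakly contractible;*
* *$\delta X$ is weakly equivalent to the unreduced suspension of $N\Omega$.*

*Proof.* Let $E$ be $\Omega$ with a new least element $\bot$ and a new greatest element $\top$. Let $C$ consist of the identities and the arrows $\bot\to x$ with $x\in\Omega$. Let $D$ consist of the identities and all arrows not starting at $\bot$.

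Then $F(\bot\to\top)=\Omega$ and $F(\bot\to x)=\Omega_{\le x}$. All other factorisation categories are points. The category $E$ has an initial object.

For fixed $q$, the simplicial set $X_{\bullet,q}$ is the nerve of a category. Its objects are the constant chain at $\bot$ and the $q$-chains in $\Omega\cup\{\top\}$. It has one arrow from the constant chain at $\bot$ to each chain in $\Omega$, and no other non-identity arrows.

So $\delta X$ is the mapping cone of $N\Omega\to N(\Omega\cup\{\top\})$. The target is contractible, so this cone is the suspension of $N\Omega$. ∎

Take $|N\Omega|\simeq S^{n+1}$. Then all $F(e)$ are $n$-connected, but $\Pi$ is not injective on $H_{n+2}$. So the range in Theorem A cannot be increased.

More generally, (c) holds for this triple only if $\Omega$ is $n$-acyclic. Every homotopy type is realised by a poset. Hence the $n$-acyclic types form the largest class of homotopy types, containing the point, such that (c) holds whenever all $F(e)$ belong to the class.

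## 8. More than two factors

For wide subcategories $C_1,\dots,C_r$ of $E$, let $X(C_1,\dots,C_r)$ be the $r$-fold simplicial set of functors $[p_1]\times\dots\times[p_r]\to E$ whose arrows in direction $i$ lie in $C_i$.

Suppose we are given wide subcategories $C_1=E_1\subset\dots\subset E_r=E$ with $C_j\subset E_j$. For $j\ge2$ and $\mathbf p=(p_{j+1},\dots,p_r)$, define a category $G_{j,\mathbf p}$. Its objects are the elements of $X(C_{j+1},\dots,C_r)_{\mathbf p}$, and its arrows are the natural transformations with components in $E_j$. For $j=r$ this is $E$. It is a triple, with subcategories given by the transformations with components in $E_{j-1}$ and in $C_j$.

**Corollary 8.1.** *If all factorisation categories of all $G_{j,\mathbf p}$ are $n$-acyclic, then Theorem A(c) holds with $X(C_1,\dots,C_r)$ in place of $X$.*

*Proof.* Apply Theorem A to $G_{j,\mathbf p}$ for each $\mathbf p$, and then apply (C1). This shows that
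$$\delta X(E_{j-1},C_j,\dots,C_r)\to\delta X(E_j,C_{j+1},\dots,C_r)$$
is homologically $(n+2)$-connected. Composing these maps for $j=2,\dots,r$ gives the same for $\delta X(C_1,\dots,C_r)\to NE$.

As in (3), a factorisation in $E$ of a natural transformation between grids in $I(e)$ lifts uniquely to $I(e)$, and so do arrows between such factorisations. Thus every $I(e)$ satisfies the hypothesis. The proof of (a) ⇒ (c) now applies, using the iterated shuffle map. ∎
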